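\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newenvironment{restated}[2]
  {\par\medskip\noindent\textbf{#1~\ref{#2}.}\itshape}{\par\medskip}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{z^{\circ}}

\title{One-Bit Strategy Synthesis in Stochastic Games\\
       with Limit-Superior Average Payoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In a zero-sum \emph{stochastic game}, two players repeatedly choose actions
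  which determine a payoff and the next state. Mertens and Neyman proved that
  finite games have near-optimal strategies for the long-run average payoff,
  but these strategies use unbounded memory. Hansen, Ibsen-Jensen, and Neyman
  asked whether a clock and a finite memory suffice in every game. Their best
  general bound is $O(\log n)$ memory states in the first $n$ stages.

  We settle this question for the limit superior of the average payoffs. In
  every finite stochastic game and for every $\eps>0$, the maximizer has an
  $\eps$-optimal strategy which uses a clock and \emph{one bit} of memory, even
  if the opponent can read the bit. Neither the clock nor the bit can be
  omitted. The result extends to averages taken along any prescribed sequence
  of horizons, and to discounted and logarithmic averages. In games with
  arbitrary state and action spaces, one bit secures, up to $\eps$, every
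  uniform limit point of the discounted values.

  For the stronger uniform and limit-inferior criteria we treat absorbing
  games. There we show that one \emph{private} bit suffices, which lowers the
  known bound of three memory states to the optimal two.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A controller which is meant to run forever should not need more and more
storage. For stochastic games with discounted payoff this is no concern, since
optimal play depends only on the current state~\cite{Shapley}. Average payoffs
behave differently. Already in the Big Match, a game with a single
non-absorbing state, a good strategy has to react to the past~\cite{BF}. The
classical near-optimal strategies \cite{BF,Kohlberg,MN} do so by maintaining an
unbounded counter. In this paper we ask how much of this counter is needed by a
player who knows the number of the current stage.

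A \emph{stochastic game} consists of a set $Z$ of states, action sets $I$ and
$J$ of the players Max and Min, a payoff function
$r : Z\times I\times J\to[0,1]$, and a transition function
$p : Z\times I\times J\to\Delta(Z)$. The game is \emph{finite} if $Z,I,J$ are
finite. At stage $t=1,2,\ldots$ the players see the state $z_t$ and
simultaneously choose actions $i_t$ and $j_t$, which are then announced. Max
receives $r_t=r(z_t,i_t,j_t)$, and $z_{t+1}$ is drawn from $p(z_t,i_t,j_t)$. We
write $\bar r_n=(r_1+\cdots+r_n)/n$. Every finite game has a \emph{value}
$v:Z\to[0,1]$, which does not depend on how the long-run average is
formalized~\cite{MN}. A strategy of Max is
\begin{itemize}
\item \emph{limsup $\eps$-optimal} if
  $\Exp[\limsup_n \bar r_n]\ge v(z_1)-\eps$ against every strategy of Min;
\item \emph{liminf $\eps$-optimal} if
  $\Exp[\liminf_n \bar r_n]\ge v(z_1)-\eps$ against every strategy of Min;
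\item \emph{uniform $\eps$-optimal} if there is $n_0$ such that
  $\Exp[\bar r_n]\ge v(z_1)-\eps$ for all $n\ge n_0$ and all strategies of Min.
\end{itemize}
Each of the last two properties implies the first.

A \emph{clocked strategy} keeps a memory state $m_t$. It draws $i_t$ from a
distribution determined by $(t,z_t,m_t)$, and it draws $m_{t+1}$ from a
distribution determined by $t$, $m_t$, and the stage $(z_t,i_t,j_t,z_{t+1})$
just played. A \emph{one-bit strategy} is a clocked strategy with
$m_t\in\{0,1\}$. The memory is \emph{public} if the guarantee of the strategy
holds even when Min observes $m_1,\ldots,m_t$ before choosing $j_t$. It is
\emph{private} if she observes only states and actions.

Hansen, Ibsen-Jensen, and Neyman constructed near-optimal clocked strategies
with finite private memory for the Big Match~\cite{HIN23} and for absorbing
games~\cite{HIN21}. They pose the existence of such strategies in \emph{all}
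stochastic games as an open problem \cite[Section~2.3]{HIN25}. The problem has
one version for each of the three criteria above, and we solve the limsup
version.

\begin{remark}
  We let the memory update depend on $z_t$, so that Max may use the payoff he
  has just received. In~\cite{HIN25} this is mentioned as an alternative to
  their main convention, in which the update sees $z_{t+1}$ but not $z_t$.
  Under that convention one stores the current state as well, and our
  strategies have at most $2|Z|$ memory states, for every $\eps$.
\end{remark}

\noindent
\textbf{A simple example.}
The following informal calculation shows how one bit can replace a counter. In
the Big Match, Min either \emph{pays} or \emph{refuses}, and Max either
\emph{continues} or \emph{stops}. While Max continues, he gets $1$ when Min pays
and $0$ when she refuses. If he stops, he gets $0$ forever if she paid at that
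stage, and $1$ forever if she refused. The value is $1/2$.

Divide time into epochs. During the $k$-th epoch, a number $W$ which depends
only on the clock starts at $w_k=1/(k\ln^2k)$ and grows by a tiny amount
$\lambda$ per stage. Max begins the epoch \emph{awake}. While awake, he stops
with probability about $\lambda$, and otherwise he falls asleep with
probability $(r_t+\frac12)\lambda/W$. Once asleep, he continues until the next
epoch. If Min pays with frequency $\alpha$, then Max is still awake at level $W$
with probability about $(w_k/W)^{\alpha+1/2}$. Integrating over $W$, we see that
he stops during the epoch with probability $O(w_k)$ if $\alpha>1/2$, and with
probability roughly $w_k^{\alpha+1/2}$ if $\alpha<1/2$. The first series
converges and the second diverges. So if the epochs are numbered from a large
$k_0$, Max hardly ever stops against a generous opponent, and he stops almost
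surely against a mean one.

Min can also watch the bit, pay while Max is awake, and refuse afterwards. This
ruins almost every epoch. However, in infinitely many epochs Max happens to stay
awake for very long, and these epochs determine the limit superior.

\medskip\noindent
\textbf{Our contribution.} We prove the following.
\begin{itemize}
\item[\textbf{A.}] In every finite stochastic game and for every $\eps>0$, Max
  has a limsup $\eps$-optimal one-bit strategy with public memory. It is
  $\eps$-optimal from every stage, every state, and either value of the bit.
\item[\textbf{B.}] In a game with arbitrary measurable state and action spaces,
  let $u$ be a uniform limit, along some sequence of discount rates tending
  to~$0$, of functions satisfying Shapley's inequality~\eqref{eq-shapley}. Then
  a one-bit strategy with public memory guarantees
  $\Exp[\limsup_n\bar r_n]\ge u(z_1)-\eps$.
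\item[\textbf{C.}] In \textbf{A}, the sequence $(\bar r_n)$ can be replaced by
  any sequence of weighted averages whose weights are non-increasing in time
  and tend to zero. One strategy can serve countably many such sequences at
  once.
\item[\textbf{D.}] In every finite absorbing game and for every $\eps>0$, Max
  has a one-bit strategy with private memory which is both uniform and liminf
  $\eps$-optimal.
\end{itemize}
We make no claim about the uniform and liminf criteria beyond absorbing games.

\smallskip\noindent
\emph{Comments on \textbf{A}.}
To our knowledge, the best earlier bound for general games is $O(\log n)$ memory
states in the first $n$ stages~\cite{HIN25}. It is proved for the uniform
criterion and passes to the limsup criterion by Fatou's lemma. We know of no
earlier limsup $\eps$-optimal strategy with finite \emph{public} memory even for
the Big Match.

The bound in \textbf{A} is optimal. In the Big Match, a clock without memory is
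not enough (see~\cite{HIN25}), and neither is a finite memory without a clock
(see~\cite{HIK}). The expectation and the limit superior cannot be exchanged
either. By~\cite{HIN25}, for every clocked strategy with finite public memory in
the Big Match and every $\delta>0$, Min can enforce
$\limsup_n\Exp[\bar r_n]\le\delta$.

Our construction resembles the treatment of patrolling games by Br\'azdil,
Hlin\v{e}n\'y, Ku\v{c}era, \v{R}eh\'ak, and Abaffy~\cite{BHKRA}. They take the
memory states of a strategy to be \emph{characteristics}, that is, numerical
commitments tied to their successors by a one-step averaging identity. A finite
set of characteristics which is closed under taking successors is then a
finite-memory strategy. They also build strategies by composing simple ones
which are driven by the clock alone. We describe our strategies in their terms. Our
characteristics record how much value Max may still put at risk, and the closed
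set moves with the clock. If it moves at the right speed, two elements are
enough.

\smallskip\noindent
\emph{Comments on \textbf{B}.}
The argument of~\cite{MN} needs the discounted values to have bounded variation
in the discount rate. Our strategy uses one discount rate for all the waking
stages of an epoch, so a convergent subsequence is enough. For instance, with
finitely many states, compact metric action sets, and continuous $r$ and $p$, one
bit secures $\limsup_{\lambda\to0}v_\lambda(z_1)-\eps$, where $v_\lambda$ is the
discounted value.

\smallskip\noindent
\emph{Comments on \textbf{C}.}
One might suspect that \textbf{A} works only because the good horizons may fall
anywhere. Result \textbf{C} shows that they can be confined to any infinite set
given in advance. It also covers the averages
$\sum_t\lambda(1-\lambda)^{t-1}r_t$ along any sequence $\lambda\to0$, and the
averages with weights proportional to $1/t$. The upper limits of these averages
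never exceed $\limsup_n\bar r_n$, and they can be smaller.

\smallskip\noindent
\emph{Comments on \textbf{D}.}
Two memory states were known to suffice in the Big Match~\cite{HIN23}, and three
in absorbing games~\cite{HIN21}. By the lower bounds just quoted, the bit in
\textbf{D} can be neither removed nor made public.

\medskip\noindent
\textbf{Related work.}
Several ingredients of our proofs come from earlier papers. Playing discounted
optimal strategies with a varying rate, and analysing the play by a
submartingale, is the method of Mertens and Neyman~\cite{MN}. A counter updated
at random, so that it is correct in expectation, is used in~\cite{HIN25}. The
closest precursor of our strategy is the Big Match strategy of~\cite{HIN23},
which also works in epochs and switches a bit off at random. Its analysis
depends on the bit being hidden and on the special form of the game. The use of
a base action with a rare perturbation in \textbf{D} is standard for absorbing
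games \cite{Kohlberg,SV,HIN21}.

Without a clock, arbitrarily slowly growing private memory suffices for the
limsup criterion in absorbing games~\cite{HIK}. Kiefer, Mayr, Shirmohammadi, and
Totzke~\cite{KMST} proved that a clock and one public bit suffice for B\"uchi
objectives. There, a success is a visit to a target state, which the player sees
when it happens. Here, a success is a high average over a long period, and a
player with one bit cannot compute that average.

\section{The results}
\label{sec-results}

This section gives the constructions and outlines the arguments. Complete
proofs are in the appendices.

\subsection{A closed set of two characteristics}
\label{sec-closed}

For a stationary strategy $x:Z\to\Delta(I)$, let $\Exp_{z,x,j}$ denote the
expectation over one stage played in state $z$ with $x$ against the action~$j$.
The payoff of this stage is $r$ and the next state is $z'$. A \emph{solution}
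for a rate $\lambda\in(0,1)$ is a function $v_\lambda:Z\to[0,1]$ together with a
stationary strategy $x_\lambda$ such that
\begin{equation}
\label{eq-shapley}
  \Exp_{z,x_\lambda,j}\bigl[\lambda r+(1-\lambda)v_\lambda(z')\bigr]
  \ \ge\ v_\lambda(z)
  \qquad\text{for all } z\in Z,\ j\in J.
\end{equation}
We fix one solution for each rate under consideration, and write $\|\cdot\|$ for
the supremum norm. A function $u$ is a \emph{discounted limit} if
$\|v_\lambda-u\|\to0$ along some sequence of rates tending to~$0$. In a finite
game we always take for $v_\lambda$ the discounted value, and then $v$ is a
discounted limit (see Appendix~\ref{app-defs}).

Fix a discounted limit $u$ and put $v_0=u$.

\begin{definition}
  A \emph{characteristic} is a pair $(\ell,c)$, where $\ell$ is a rate or $0$,
  and $c\ge0$ is a \emph{credit}. A random characteristic $(\ell',c')$, drawn
  after the outcome of a stage is known, is a \emph{successor} of $(\ell,c)$ if
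  \begin{equation}
  \label{eq-succ}
    \Exp[\,c'\mid r,z'\,]\ =\ c-\ell\cdot\bigl(r-v_\ell(z')\bigr).
  \end{equation}
\end{definition}

\noindent
In state $z$, the characteristic $(\ell,c)$ commits Max to the amount
$v_\ell(z)-c$. If $\ell>0$ and he plays $x_\ell$, then \eqref{eq-shapley} and
\eqref{eq-succ} give
\begin{equation}
\label{eq-keep}
  \Exp\bigl[v_\ell(z')-c'\bigr]
  \ =\ \Exp\bigl[\ell r+(1-\ell)v_\ell(z')\bigr]-c
  \ \ge\ v_\ell(z)-c .
\end{equation}
At each stage we allow just two characteristics: the pair $(0,0)$, and a pair
$(\lambda_t,W_t)$ prescribed by the clock. Throughout the paper,
\[
  w_k=\frac{1}{k\ln^2k},\qquad L_k=\ln(k\ln k),
  \qquad\text{so that}\qquad w_k\,e^{L_k}=\frac1{\ln k}.
\]

\begin{definition}
\label{def-timetable}
  A \emph{timetable} consists of an integer $k_0\ge10$, stages
  $1=a_{k_0}<b_{k_0}<a_{k_0+1}<b_{k_0+1}<\cdots$, and numbers
  $W_{a_k}<W_{a_k+1}<\cdots<W_{b_k}$ for every $k\ge k_0$. The $k$-th
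  \emph{epoch} is $E_k=\{a_k,\ldots,b_k-1\}$. For $t\in E_k$ we put
  \[
    \lambda_t=W_{t+1}-W_t,\qquad h_t=\lambda_t/W_{t+1}.
  \]
  We require the following for every $k\ge k_0$.
  \begin{itemize}
  \item[(T1)] $W_{a_k}=w_k$ and $1/(2\ln k)\le W_{b_k}\le 1/\ln k$.
  \item[(T2)] $h_t\le1/k$ for all $t\in E_k$.
  \item[(T3)] Every rate $\lambda_t$ with $t\in E_k$ has a solution, and
    \[
      D_k\ :=\ 2\max_{t\in E_k}\|v_{\lambda_t}-u\|
        +\sum_{t=a_k}^{b_k-2}\|v_{\lambda_{t+1}}-v_{\lambda_t}\|\ \le\ w_k .
    \]
  \end{itemize}
\end{definition}

\noindent
Put $\delta=1/\ln(k_0-1)$. Comparison with an integral gives
$\sum_{k\ge k_0}w_k\le\delta$. By~\eqref{eq-shapley}, every solution satisfies
$\Exp_{z,x_\mu,j}[u(z')]\ge u(z)-\mu-2\|v_\mu-u\|$. Hence for each stage $t$ we
can fix a stationary strategy $y_t$ such that
\begin{equation}
\label{eq-rest}
  \Exp_{z,y_t,j}[u(z')]\ \ge\ u(z)-\delta\,2^{-t}
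  \qquad\text{for all } z\in Z,\ j\in J.
\end{equation}
For a stage $t$ in an epoch, let
\[
  q_t\ =\ h_t\cdot\bigl(1+r_t-v_{\lambda_t}(z_{t+1})\bigr)\ \in\ [0,2h_t].
\]
The \emph{strategy of the timetable} starts with $m_1=1$ and has three rules.
\begin{itemize}
\item If $t$ is in an epoch and $m_t=1$, play $x_{\lambda_t}(z_t)$. Then set
  $m_{t+1}=0$ with probability $q_t$, and $m_{t+1}=1$ otherwise.
\item If $t$ is in an epoch and $m_t=0$, play $y_t(z_t)$ and set $m_{t+1}=0$.
\item If $t$ is in no epoch, play $y_t(z_t)$ and set $m_{t+1}=1$.
\end{itemize}
The first rule produces a successor of $(\lambda_t,W_t)$, because
\begin{equation}
\label{eq-closed}
  (1-q_t)\,W_{t+1}\ =\ W_t-\lambda_t\bigl(r_t-v_{\lambda_t}(z_{t+1})\bigr).
\end{equation}
Also, $(0,0)$ is its own successor. So the two allowed characteristics form a
closed family within each epoch.

We measure the payoff of an epoch by
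\[
  R_k=\frac1{H_k}\sum_{t\in E_k}h_t\,r_t,
  \qquad\text{where}\quad H_k=\sum_{t\in E_k}h_t .
\]

\begin{proposition}
\label{prop-main}
  Let Max follow the strategy of a timetable from an arbitrary stage, state $z$,
  and value of the bit. Let Min use any strategy, possibly observing the bit.
  \begin{itemize}
  \item[(i)] Almost surely $u(z_t)$ converges to a limit $u_\infty$, and
    $\Exp[u_\infty]\ge u(z)-5\delta$.
  \item[(ii)] For every infinite arithmetic progression $A$, almost surely
    $\limsup_{k\in A}R_k\ge u_\infty$.
  \end{itemize}
\end{proposition}
\begin{proof}[Proof Sketch]
  By~\eqref{eq-keep}, the commitment is a submartingale up to summable errors.
  Waking up costs $w_k$, which is summable too. This gives~(i).

  If Max is awake at the end of the $k$-th epoch, his credit is cancelled and
  the commitment rises by about $1/\ln k$. These gains must have a finite sum.
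  On the other hand, with probability at least $1/(2k)$ he stays awake either to
  the end of the epoch or until the numbers $q_t$ add up to about $\ln k$. Since
  $\sum_k 1/(k\ln k)$ diverges, the latter happens infinitely often. As $H_k$ is
  also about $\ln k$, the weighted average of $r_t-v_{\lambda_t}(z_{t+1})$ in
  such an epoch is at least $-o(1)$. Appendix~\ref{app-main} contains the full
  proof.
\end{proof}

\subsection{The existence of one-bit $\eps$-optimal strategies}

Letting the credit grow linearly in each epoch yields~\textbf{B}.

\begin{theorem}
\label{thm-general}
  Let $u$ be a discounted limit of a stochastic game with arbitrary measurable
  state and action spaces, and let $\eps>0$. Max has a one-bit strategy with
  public memory which guarantees $\Exp[\limsup_n\bar r_n]\ge u(z)-\eps$ from
  every stage, every state $z$, and either value of the bit.
\end{theorem}
\begin{proof}[Proof Sketch]
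  We use one very small rate in each epoch, which makes (T3) easy to meet. The
  weights $h_t$ then decrease within the epoch. Hence $R_k$ is nearly a convex
  combination of averages $\bar r_n$ with large $n$, and
  Proposition~\ref{prop-main} applies. See Appendix~\ref{app-general}.
\end{proof}

\noindent
The value of a finite game is a discounted limit, so \textbf{A} is a special
case.

\begin{theorem}
\label{thm-finite}
  In every finite stochastic game and for every $\eps>0$, Max has a one-bit
  strategy with public memory which is limsup $\eps$-optimal from every stage,
  every state, and either value of the bit.
\end{theorem}

\subsection{Prescribed horizons and other averages}

An \emph{evaluation} is a sequence $\theta_1\ge\theta_2\ge\cdots\ge0$ with
sum~$1$. A sequence $\Theta=(\theta^n)_{n\ge1}$ of evaluations is \emph{patient}
if $\theta^n_1\to0$. It assigns to a play the payoff
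$\gamma_\Theta=\limsup_n\sum_t\theta^n_t\,r_t$.

\begin{theorem}
\label{thm-eval}
  Consider a finite stochastic game, patient sequences
  $\Theta_0,\Theta_1,\ldots$, and $\eps>0$. Max has a one-bit strategy with
  public memory which guarantees $\Exp[\inf_s\gamma_{\Theta_s}]\ge v(z)-\eps$
  from every stage, every state $z$, and either value of the bit.
\end{theorem}
\begin{proof}[Proof Sketch]
  Each $\Theta_s$ is given an arithmetic progression of epochs. In such an epoch
  we make $h_t$ nearly proportional to a late member of $\Theta_s$. Now the rate
  varies within the epoch, and we obtain (T3) from the Puiseux expansion of the
  discounted value. See Appendix~\ref{app-eval}.
\end{proof}

\subsection{Absorbing games with a private bit}

A game is \emph{absorbing} if every state except the initial state $\zo$ is never
left and has a constant payoff.

\begin{theorem}
\label{thm-absorbing}
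  In every finite absorbing game and for every $\eps>0$, Max has a one-bit
  strategy with private memory which is both uniform and liminf $\eps$-optimal.
\end{theorem}
\begin{proof}[Proof Sketch]
  Here Max can use the same mixed action whether he is awake or asleep, except
  for rare \emph{probes}. The credit argument bounds the expected number of
  probes. In an epoch without a probe, the actions give Min no evidence about
  the bit. Therefore, if the $k$-th epoch has a low average, Max survives it
  awake with probability much larger than $1/k$. The credit argument bounds the
  survivals as well, so such epochs have density zero. We let the $k$-th epoch
  have length $k$, which makes their effect on $\bar r_n$ vanish. See
  Appendix~\ref{app-absorbing}.
\end{proof}

\section{Open problems}

Theorem~\ref{thm-general} secures every discounted limit. In an infinite game,
such a limit may fail to exist or may lie below the limsup value. We do not know
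whether a clock and a finite memory achieve the limsup value, up to $\eps$, in
all games with countably many states, or in all games with finitely many states
and compact action sets. Further, our choice of $k_0$ is exponential in
$1/\eps$, and the good horizons are very sparse. It would be useful to know how
long a player with one public bit has to wait for the first of them.

\clearpage
\appendix

\section{Definitions and cited facts}
\label{app-defs}

When $Z,I,J$ are general measurable spaces, all functions are assumed
measurable, and transitions and strategies are probability kernels.

A play may start at any stage $t_0\ge1$, with a given state and a given value of
the bit. We put $r_t=0$ for $t<t_0$. This choice affects none of the upper limits
we consider. A clocked strategy of Max and a strategy of Min determine a
probability measure $\Prb$ on plays. Let $\F_t$ be the $\sigma$-field generated
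by all states, actions, and memory states up to and including $z_t$ and $m_t$.
Let $\G_t$ be generated by $\F_t$ and $(i_t,j_t,z_{t+1})$. Given $\F_t$, the
actions $i_t$ and $j_t$ are independent, whether or not Min observes the bit.
Hence a one-stage inequality which holds for every $j\in J$ also holds
conditionally on~$\F_t$.

We use three classical facts about finite games.

\begin{fact}[\cite{Shapley}]
  For every $\lambda\in(0,1)$, the game with payoff
  $\sum_t\lambda(1-\lambda)^{t-1}r_t$ has a value $v_\lambda:Z\to[0,1]$, and some
  stationary strategy $x_\lambda$ satisfies~\eqref{eq-shapley}.
\end{fact}

\begin{fact}[\cite{BK}]
\label{fact-puiseux}
  There is an integer $N\ge1$ such that, for small $\lambda>0$, each
  $v_\lambda(z)$ is a convergent power series in $\lambda^{1/N}$. Consequently,
  $v_0=\lim_{\lambda\to0}v_\lambda$ exists, and there are
  $C,\beta,\lambda^*>0$ such that
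  $\|v_\lambda-v_\mu\|\le C\,|\lambda^\beta-\mu^\beta|$ for all
  $\lambda,\mu\in[0,\lambda^*]$.
\end{fact}

\begin{fact}[\cite{MN}]
  The value $v$ equals $\lim_{\lambda\to0}v_\lambda$. In particular, for every
  $\eps>0$, Min can enforce $\Exp[\limsup_n\bar r_n]\le v(z_1)+\eps$.
\end{fact}

\noindent
The last fact serves only to identify the amount guaranteed by our strategies
with the value. We also need a standard form of L\'evy's conditional
Borel--Cantelli lemma.

\begin{lemma}
\label{lem-levy}
  Let $(\mathcal H_k)$ be a filtration, and let $\xi_k\in[0,1]$ be
  $\mathcal H_{k+1}$-measurable. Suppose that
  $\Exp[\xi_k\mid\mathcal H_k]\ge\alpha_k$ for constants $\alpha_k\ge0$ with
  $\sum_k\alpha_k=\infty$. Then $\sum_k\xi_k=\infty$ almost surely.
\end{lemma}
\begin{proof}
  Since $e^{-x}\le1-x/2$ on $[0,1]$, we have
  $\Exp[e^{-\xi_k}\mid\mathcal H_k]\le e^{-\alpha_k/2}$. By induction,
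  $\Exp[\exp(-\sum_{k\le n}\xi_k)]\le\exp(-\sum_{k\le n}\alpha_k/2)$, and the
  right-hand side tends to~$0$.
\end{proof}

\section{A closed set of two characteristics}
\label{app-main}

Here we prove Proposition~\ref{prop-main}. Fix a timetable, a starting stage
$t_0$, a state $z_{t_0}=z$, a value of the bit, and a strategy of Min.

Put $\lambda_t=0$ for $t$ outside the epochs, and $W_t=0$ for $t$ outside the
intervals $[a_k,b_k]$. The characteristic held at stage $t$ is then
\[
  (\ell_t,c_t)=(m_t\lambda_t,\ m_tW_t).
\]
Let $S_k$ be the event $m_{b_k}=1$, which says that Max survives the $k$-th epoch
awake. The following lemma contains part~(i).

\begin{lemma}
\label{lem-credit}
  Almost surely, $u(z_t)$ converges to a limit $u_\infty$ and
  $\sum_k\one_{S_k}/\ln k<\infty$. Moreover, $\Exp[u_\infty]\ge u(z)-5\delta$.
\end{lemma}
\begin{proof}
  For $t\ge t_0$ define
  \begin{align*}
    P_t&=\sum_{s=t_0}^{t-1}
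         \bigl(\|v_{\ell_{s+1}}-v_{\ell_s}\|+\delta2^{-s}\bigr)
         +\sum_{k:\ t_0<a_k\le t}w_k, \\
    Q_t&=\sum_{k:\ t_0\le b_k<t}c_{b_k},\\
    X_t&=v_{\ell_t}(z_t)-c_t+P_t-Q_t .
  \end{align*}
  Both $P_t$ and $Q_t$ are non-decreasing. In each epoch, the rate $\ell_t$
  leaves $0$ at most once, runs through consecutive values $\lambda_t$, and
  returns to~$0$. So the $k$-th epoch contributes at most $D_k\le w_k$ to the sum
  of norms in $P_t$. It follows that $P_t\le3\delta$ on every play.

  We claim that $(X_t)$ is a submartingale. Since
  $v_{\ell_{t+1}}(z_{t+1})+\|v_{\ell_{t+1}}-v_{\ell_t}\|\ge v_{\ell_t}(z_{t+1})$,
  we have
  \begin{equation}
  \label{eq-increment}
    X_{t+1}-X_t\ \ge\ v_{\ell_t}(z_{t+1})-v_{\ell_t}(z_t)+\delta2^{-t}-\Delta_t,
  \end{equation}
  where
  \[
    \Delta_t=\Bigl(c_{t+1}-\sum_{k:\,a_k=t+1}w_k\Bigr)
             -\Bigl(c_t-\sum_{k:\,b_k=t}c_{b_k}\Bigr).
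  \]
  There is one case for each rule of the strategy.
  \begin{itemize}
  \item Let $t$ be in an epoch and $m_t=1$. Then $\Delta_t=c_{t+1}-c_t$, and
    \eqref{eq-closed} gives
    $\Exp[\Delta_t\mid\G_t]=-\lambda_t(r_t-v_{\lambda_t}(z_{t+1}))$.
    By~\eqref{eq-shapley}, the right-hand side of~\eqref{eq-increment} has
    non-negative expectation given $\F_t$.
  \item Let $t$ be in an epoch and $m_t=0$. Then $\ell_t=0$ and $\Delta_t=0$, and
    the same conclusion follows from~\eqref{eq-rest}.
  \item Let $t$ be in no epoch. Then $c_t=0$ unless $t=b_k$ for some $k$. Also
    $c_{t+1}=0$ unless $t+1=a_k$ for some $k$, in which case $c_{t+1}=w_k$. So
    again $\ell_t=0$ and $\Delta_t=0$, and \eqref{eq-rest} applies.
  \end{itemize}
  This proves the claim.

  Each $X_t$ is integrable and $X_t\le1+3\delta$. Hence $X_t$ converges almost
  surely to a finite limit $X_\infty$, and Fatou's lemma applied to
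  $1+3\delta-X_t$ gives $\Exp[X_\infty]\ge X_{t_0}$. By (T1) and (T3),
  $X_{t_0}\ge u(z)-2\delta$.

  All terms of $X_t$ other than $Q_t$ are bounded, so $Q_t$ has a finite limit
  almost surely. By (T1), $c_{b_k}\ge\one_{S_k}/(2\ln k)$, and therefore
  $\sum_k\one_{S_k}/\ln k<\infty$.

  Finally, $c_t\to0$ by (T1) and $\|v_{\ell_t}-u\|\to0$ by (T3). Since $X_t$,
  $P_t$, and $Q_t$ converge, so does $u(z_t)$. Its limit satisfies
  $u_\infty\ge X_\infty-3\delta$, whence $\Exp[u_\infty]\ge u(z)-5\delta$.
\end{proof}

\noindent
The number $q_t$ is defined at every stage of an epoch, whether Max is awake or
not. So we may consider the event
\[
  G_k\ =\ \Bigl\{\ \prod_{t\in E_k}(1-q_t)\le\frac1k\ \Bigr\}.
\]

\begin{lemma}
\label{lem-survive}
  If $a_k>t_0$, then $\Prb(S_k\cup G_k\mid\F_{a_k})\ge1/(2k)$.
\end{lemma}
\begin{proof}
  Stage $a_k-1$ is in no epoch, so $m_{a_k}=1$. For $a_k\le t\le b_k$ put
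  $\Pi_t=\prod_{s=a_k}^{t-1}(1-q_s)$. By (T2), every factor lies in $[1/2,1]$.
  For $t\in E_k$, the variable $\Pi_{t+1}$ is $\G_t$-measurable and
  $\Exp[m_{t+1}\mid\G_t]=m_t(1-q_t)$. Hence $m_t/\Pi_t$, for $a_k\le t\le b_k$,
  is an $(\F_t)$-martingale which starts at~$1$.

  Let $T$ be the first $t\ge a_k$ such that $\Pi_t\le1/k$ or $t=b_k$. Then
  $T>a_k$ and $\Pi_{T-1}>1/k$, so $\Pi_T\ge1/(2k)$. By optional stopping,
  \[
    1\ =\ \Exp[\,m_T/\Pi_T\mid\F_{a_k}]\ \le\ 2k\cdot\Prb(m_T=1\mid\F_{a_k}).
  \]
  Suppose that $m_T=1$. If $T=b_k$, then $S_k$ occurs. Otherwise
  $\Pi_{b_k}\le\Pi_T\le1/k$, and $G_k$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}(ii)]
  Consider the indices $k$ with $a_k>t_0$. Put $\mathcal H_k=\F_{a_k}$, and let
  $\xi_k=\one_{S_k\cup G_k}/\ln k$ for $k\in A$ and $\xi_k=0$ otherwise. The
  series $\sum_{k\in A}1/(2k\ln k)$ diverges. By Lemmas~\ref{lem-survive}
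  and~\ref{lem-levy}, $\sum_k\xi_k=\infty$ almost surely. By
  Lemma~\ref{lem-credit}, the events $S_k$ contribute only a finite amount to
  this sum. So almost surely $G_k$ occurs for infinitely many $k\in A$.

  We use the bounds $x\le-\ln(1-x)\le x/(1-x)$, valid for $0\le x<1$. Since
  $1-h_t=W_t/W_{t+1}$, the sum $\sum_{t\in E_k}-\ln(1-h_t)$ equals
  $\ln(W_{b_k}/w_k)$. By (T1), this lies between $L_k-\ln2$ and $L_k$. Together
  with (T2) and $k\ge10$, we get
  \begin{equation}
  \label{eq-H}
    1\ \le\ (1-1/k)(L_k-\ln2)\ \le\ H_k\ \le\ L_k .
  \end{equation}
  Let $V_k=H_k^{-1}\sum_{t\in E_k}h_t\,v_{\lambda_t}(z_{t+1})$. By (T3) and
  Lemma~\ref{lem-credit}, $V_k\to u_\infty$ almost surely. As $q_t\le2/k$ for
  $t\in E_k$, on the event $G_k$ we have
  \[
    H_k\,(1+R_k-V_k)\ =\ \sum_{t\in E_k}q_t
    \ \ge\ \Bigl(1-\frac2k\Bigr)\sum_{t\in E_k}-\ln(1-q_t)
    \ \ge\ \Bigl(1-\frac2k\Bigr)\ln k .
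  \]
  By~\eqref{eq-H}, it follows that on $G_k$
  \[
    R_k\ \ge\ V_k-1+\Bigl(1-\frac2k\Bigr)\frac{\ln k}{L_k}.
  \]
  The right-hand side tends to $u_\infty$, which completes the proof.
\end{proof}

\section{The existence of one-bit $\eps$-optimal strategies}
\label{app-general}

\begin{restated}{Theorem}{thm-general}
  Let $u$ be a discounted limit of a stochastic game with arbitrary measurable
  state and action spaces, and let $\eps>0$. Max has a one-bit strategy with
  public memory which guarantees $\Exp[\limsup_n\bar r_n]\ge u(z)-\eps$ from
  every stage, every state $z$, and either value of the bit.
\end{restated}
\begin{proof}
  Choose $k_0\ge10$ with $5\delta\le\eps$. We build a timetable epoch by epoch.
  Given $a_k$, pick a rate $\lambda$ with a solution such that
  \[
    \lambda\le\frac{w_k}{k\,a_k}
    \qquad\text{and}\qquad
    \|v_\lambda-u\|\le\frac{w_k}2 .
  \]
  Let $b_k$ be the largest $t$ with $w_k+(t-a_k)\lambda\le1/\ln k$. Put
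  $W_t=w_k+(t-a_k)\lambda$ for $a_k\le t\le b_k$, and let $a_{k+1}=b_k+1$.

  Since $\lambda\le w_k\le1/(2\ln k)$, we have $b_k>a_k$, and (T1) holds. For
  $t\in E_k$ we have $\lambda_t=\lambda$ and $h_t\le\lambda/w_k\le1/(ka_k)$,
  which gives (T2). Also $D_k=2\|v_\lambda-u\|\le w_k$, which is (T3).

  By Proposition~\ref{prop-main}, it remains to show that
  $\limsup_kR_k\le\limsup_n\bar r_n$ on every play. Let
  $\gamma>\limsup_n\bar r_n$, and choose $N$ such that $\bar r_n\le\gamma$ for
  all $n>N$. Fix $k$, and define $g_t=h_{a_k}$ for $t<a_k$, $g_t=h_t$ for
  $t\in E_k$, and $g_t=0$ for $t\ge b_k$. This sequence is non-increasing, and
  it satisfies $g_1\le1/k$ and $\sum_tg_t\le H_k+1/k$. Summation by parts gives
  \[
    H_kR_k\ \le\ \sum_tg_tr_t
    \ =\ \sum_n n\,(g_n-g_{n+1})\,\bar r_n
    \ \le\ Ng_1+\gamma\sum_tg_t
    \ \le\ \gamma H_k+\frac{N+\gamma}{k}.
  \]
  Since $H_k\ge1$ by~\eqref{eq-H}, we conclude that $\limsup_kR_k\le\gamma$.
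\end{proof}

\section{Prescribed horizons and other averages}
\label{app-eval}

\begin{restated}{Theorem}{thm-eval}
  Consider a finite stochastic game, patient sequences
  $\Theta_0,\Theta_1,\ldots$, and $\eps>0$. Max has a one-bit strategy with
  public memory which guarantees $\Exp[\inf_s\gamma_{\Theta_s}]\ge v(z)-\eps$
  from every stage, every state $z$, and either value of the bit.
\end{restated}
\begin{proof}
  Take $u=v$ and $k_0\ge10$ with $5\delta\le\eps$. Let $C,\beta,\lambda^*$ be as
  in Fact~\ref{fact-puiseux}. The progressions
  $A_s=\{k: k\equiv2^s \pmod{2^{s+1}}\}$, for $s\ge0$, partition the positive
  integers.

  Suppose that $a_k$ is defined and $k\in A_s$. Since $\Theta_s$ is patient, it
  has a member $\theta$ of index at least $k$ such that the number
  $\hat h=L_k\theta_1$ satisfies
  \[
    \hat h\le\frac1{k\,a_k},\qquad \hat h\le\lambda^*,\qquad
    4C\hat h^{\beta}\le w_k .
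  \]
  The stages before $a_k$ have total $\theta$-weight less than $1/k$. So there
  is a least $b_k$ with $\sum_{t=a_k}^{b_k-1}\theta_t\ge1-2/k$. By minimality
  and monotonicity, $\theta_t>0$ for all $t<b_k$. Put $a_{k+1}=b_k+1$ and
  \[
    W_t\ =\ w_k\exp\Bigl(L_k\sum_{t'=a_k}^{t-1}\theta_{t'}\Bigr)
    \qquad\text{for } a_k\le t\le b_k .
  \]

  We check that this is a timetable. We have
  $e^{-2L_k/k}/\ln k\le W_{b_k}\le1/\ln k$, and $2L_k/k\le\ln2$ for $k\ge10$.
  This gives (T1). Next, $h_t=1-e^{-L_k\theta_t}$ is non-increasing on $E_k$, and
  \begin{equation}
  \label{eq-htheta}
    (1-1/k)\,L_k\theta_t\ \le\ h_t\ \le\ L_k\theta_t\ \le\ \hat h\ \le\ 1/k .
  \end{equation}
  This gives (T2). For (T3), note that
  $\lambda_t=W_{t+1}h_t\le\hat h\le\lambda^*$. On $E_k$, the sequence
  $\lambda_t^\beta$ is the product of the non-decreasing sequence
  $W_{t+1}^\beta\in[0,1]$ and the non-increasing sequence
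  $h_t^\beta\in[0,\hat h^\beta]$. Its total variation is therefore at most
  $2\hat h^\beta$. By Fact~\ref{fact-puiseux},
  $D_k\le2C\hat h^\beta+2C\hat h^\beta\le w_k$.

  By~\eqref{eq-htheta}, we have $H_k\ge(1-1/k)(1-2/k)L_k$ and
  \[
    \sum_t\theta_tr_t\ \ge\ \frac{H_kR_k}{L_k}
    \ \ge\ \Bigl(1-\frac1k\Bigr)\Bigl(1-\frac2k\Bigr)R_k .
  \]
  The indices of the members chosen from $\Theta_s$ tend to infinity, so
  $\gamma_{\Theta_s}\ge\limsup_{k\in A_s}R_k$. By
  Proposition~\ref{prop-main}(ii), almost surely $\gamma_{\Theta_s}\ge u_\infty$
  for all $s$ simultaneously. Proposition~\ref{prop-main}(i) now gives the
  result.
\end{proof}

\section{Absorbing games with a private bit}
\label{app-absorbing}

\begin{restated}{Theorem}{thm-absorbing}
  In every finite absorbing game and for every $\eps>0$, Max has a one-bit
  strategy with private memory which is both uniform and liminf $\eps$-optimal.
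\end{restated}

\noindent
We may assume that $v(\zo)>\eps$, since otherwise every strategy will do. Put
$\eta=\eps/6$ and $\rho=v(\zo)-2\eta$. In a state $z\ne\zo$, the constant payoff
equals both $v(z)$ and $v_\lambda(z)$. Define $f(\zo)=\rho$, and $f(z)=v(z)$ for
$z\ne\zo$.

For $y\in\Delta(I)$, let $r(y,j)$ and $p(z\mid y,j)$ be the expected payoff and
the transition probabilities in $\zo$. The expected change of $f$ in such a stage
is
\[
  d(y,j)\ =\ \sum_{z\ne\zo}p(z\mid y,j)\,\bigl(v(z)-\rho\bigr).
\]

\begin{lemma}
\label{lem-two-actions}
  There are $x,x'\in\Delta(I)$ and $K>0$ such that, for all $j\in J$,
  \[
    d(x,j)\ge0\qquad\text{and}\qquad r(x,j)-\rho+K\,d(x',j)\ge0 .
  \]
\end{lemma}
\begin{proof}
  Write $x_\lambda$ for $x_\lambda(\zo)$. In the state $\zo$,
  inequality~\eqref{eq-shapley} reads
  \begin{equation}
  \label{eq-abs}
    \lambda\bigl(r(x_\lambda,j)-v_\lambda(\zo)\bigr)
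    +(1-\lambda)\sum_{z\ne\zo}p(z\mid x_\lambda,j)
       \bigl(v(z)-v_\lambda(\zo)\bigr)\ \ge\ 0 .
  \end{equation}
  Let $x$ be a limit point of $x_\lambda$ as $\lambda\to0$. Passing to the limit
  in~\eqref{eq-abs} and using $\rho\le v(\zo)$, we get $d(x,j)\ge0$.

  Now choose a rate $\mu$ such that $v_\mu(\zo)\ge\rho+\eta$ and
  $r(x_\mu,j)\le r(x,j)+\eta$ for all $j$. Put $x'=x_\mu$ and $K=(1-\mu)/\mu$.
  The second inequality follows from~\eqref{eq-abs} with $\lambda=\mu$, divided
  by~$\mu$.
\end{proof}

\subsection*{The strategy}

Choose $k_0\ge10$ so large that $\sum_{k\ge k_0}w_k\le\eta$ and, for all
$k\ge k_0$,
\begin{equation}
\label{eq-k0}
  \frac{3L_k}k\le\frac12
  \qquad\text{and}\qquad
  \frac{(1-\eta)L_k}{1-3L_k/k}\le\Bigl(1-\frac\eta2\Bigr)\ln k .
\end{equation}
Let $a_{k_0}=1$, $b_k=a_k+k$, and $a_{k+1}=b_k+1$. Put
$W_t=w_k\exp((t-a_k)L_k/k)$ for $a_k\le t\le b_k$. Define $E_k$, $\lambda_t$, and
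$h_t$ by the formulas of Definition~\ref{def-timetable}. Conditions (T2) and (T3)
are not needed here. Note that $W_{b_k}=1/\ln k$, and that $h_t$ is constant on
$E_k$ and at most $L_k/k$. For $t\in E_k$ we now put
\[
  \kappa_t=\frac{K\lambda_t}{1+K\lambda_t},
  \qquad
  q_t=h_t\,(1+r_t-\rho+\eta)\ \in\ [0,\,3L_k/k].
\]
Max starts with $m_1=1$. As soon as the play leaves $\zo$, he sets the bit to $0$
for good. Subject to this, he acts as follows.
\begin{itemize}
\item Let $t$ be in an epoch and $m_t=1$. With probability $\kappa_t$ he makes a
  \emph{probe}: he plays $x'$ and sets $m_{t+1}=0$. Otherwise he plays $x$, and
  then sets $m_{t+1}=0$ with probability $q_t$ and $m_{t+1}=1$ with probability
  $1-q_t$.
\item If $t$ is in an epoch and $m_t=0$, he plays $x$ and sets $m_{t+1}=0$.
\item If $t=b_k$, he plays $x$ and sets $m_{t+1}=1$.
\end{itemize}
The probe needs no extra memory. Max can draw $i_t$ from
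$(1-\kappa_t)x+\kappa_tx'$ and then, while updating the bit, declare the stage a
probe with probability
$\kappa_tx'(i_t)/((1-\kappa_t)x(i_t)+\kappa_tx'(i_t))$. This gives the same
joint distribution, so we have defined a one-bit strategy.

\subsection*{Correctness}

Fix a strategy $\tau$ of Min which observes only states and actions. As before,
let $c_t=m_tW_t$, and let $S_k$ be the event $m_{b_k}=1$. Let $U$ be the total
number of probes.

\begin{lemma}
\label{lem-abs-credit}
  We have $\Exp[f(z_n)]\ge\rho-\eta$ for all $n$, and
  \[
    \frac\eta K\,\Exp[U]+\sum_k\frac{\Prb(S_k)}{\ln k}\ \le\ 1 .
  \]
\end{lemma}
\begin{proof}
  Let $\Phi_t=f(z_t)-c_t$. Suppose that $t$ is in an epoch and $m_t=1$, and
  condition on $\F_t$ and $j_t=j$. Lemma~\ref{lem-two-actions} and the identity
  $\kappa_t=(1-\kappa_t)K\lambda_t$ give
  \[
    \Exp[f(z_{t+1})]-\rho\ \ge\ \kappa_t\,d(x',j)
    \ \ge\ -(1-\kappa_t)\lambda_t\bigl(r(x,j)-\rho\bigr).
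  \]
  Absorption can only lower the credit. So the computation
  of~\eqref{eq-closed} gives
  \[
    \Exp[c_{t+1}]\ \le\
    (1-\kappa_t)\bigl(W_t-\lambda_t(r(x,j)-\rho+\eta)\bigr).
  \]
  Hence the expected increment of $\Phi_t$ is at least
  $(1-\kappa_t)\lambda_t\eta=\eta\kappa_t/K$. This is $\eta/K$ times the
  probability of a probe.

  If $t$ is in an epoch and $m_t=0$, the expected increment is non-negative,
  because $d(x,j)\ge0$. If $t=b_k$, it is at least $c_{b_k}-w_{k+1}$. Since
  $\Phi_1=\rho-w_{k_0}$, summing the increments yields
  \[
    \Exp[f(z_n)]\ \ge\ \Exp[\Phi_n]\ \ge\ \rho-\eta
      +\frac\eta K\,\Exp[U_n]+\sum_{k:\,b_k<n}\frac{\Prb(S_k)}{\ln k},
  \]
  where $U_n$ counts the probes before stage $n$. Both claims follow, as $f\le1$
  and $\rho\ge\eta$.
\end{proof}

\noindent
Let $B_k$ be the event that $z_{b_k}=\zo$, there is no probe in $E_k$, and
$\sum_{t\in E_k}r_t\le k(\rho-2\eta)$. The next lemma is the only place where the
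bit has to be private.

\begin{lemma}
\label{lem-hidden}
  $\Prb(B_k)\le e^K\,k^{1-\eta/2}\,\Prb(S_k)$.
\end{lemma}
\begin{proof}
  Fix a history $\pi=(z_1,i_1,j_1,\ldots,z_{b_k})$ which stays in $\zo$ and
  satisfies $\sum_{t\in E_k}r_t\le k(\rho-2\eta)$. It determines the numbers
  $q_t$ for $t\in E_k$, and it forces $m_{a_k}=1$. Let $\pi_t$ be its prefix
  ending with $z_t$, and put
  \[
    M(\pi)\ =\ \Prb(\pi_{a_k})\prod_{t\in E_k}
      x(i_t)\cdot\tau(\pi_t)(j_t)\cdot p(\zo\mid i_t,j_t).
  \]
  Consider a trajectory $m_{a_k},\ldots,m_{b_k}$ of the bit. Since $\tau$ does
  not depend on the bit, the probability that $\pi$ occurs with this trajectory
  and with no probe in $E_k$ is the product of three terms:
  \begin{itemize}
  \item the number $M(\pi)$;
  \item the product of $1-\kappa_t$ over all $t\in E_k$ with $m_t=1$;
  \item the product of the update probabilities ($q_t$, $1-q_t$, or $1$) along
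    the trajectory.
  \end{itemize}
  The third term sums to $1$ over all trajectories. Therefore
  \[
    \Prb(\pi\cap B_k)\le M(\pi)
    \qquad\text{and}\qquad
    \Prb(\pi\cap S_k)=M(\pi)\prod_{t\in E_k}(1-\kappa_t)(1-q_t).
  \]
  As $\sum_{t\in E_k}\lambda_t\le1$, we have
  $\prod_t(1-\kappa_t)=\prod_t(1+K\lambda_t)^{-1}\ge e^{-K}$. By the choice
  of~$\pi$, $\sum_{t\in E_k}q_t\le(1-\eta)L_k$. So \eqref{eq-k0} gives
  \[
    \prod_{t\in E_k}(1-q_t)
    \ \ge\ \exp\Bigl(-\frac{(1-\eta)L_k}{1-3L_k/k}\Bigr)
    \ \ge\ k^{-(1-\eta/2)} .
  \]
  Summing over all such $\pi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-absorbing}]
  Call the $k$-th epoch \emph{bad} if it contains a probe, or the play leaves
  $\zo$ during it, or $B_k$ occurs. Let $N_k$ be the number of bad epochs with
  index at most~$k$. By Lemmas~\ref{lem-abs-credit} and~\ref{lem-hidden},
  \begin{equation}
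  \label{eq-bad}
    \Exp[N_k]\ \le\ \frac K\eta+1+e^K\,k^{1-\eta/2}\ln k .
  \end{equation}
  An epoch which is not bad is spent either entirely in an absorbing state, or
  entirely in $\zo$ with average payoff above $\rho-2\eta$. In both cases, the
  average of $r_t-f(z_t)$ over the epoch is at least $-2\eta$.

  Let $a_k\le n\le b_k$. The bad epochs, the current epoch, and the stages
  between epochs account for at most $k(N_k+2)$ of the first $n$ stages. Hence
  \begin{equation}
  \label{eq-final}
    \bar r_n\ \ge\ \frac1n\sum_{t=1}^nf(z_t)-2\eta-\frac{k\,(N_k+2)}n,
    \qquad\text{where}\quad n\ge\frac{k^2-k_0^2}2 .
  \end{equation}
  By~\eqref{eq-bad}, the expectation of $k(N_k+2)/n$ tends to $0$ uniformly
  in~$\tau$. So by Lemma~\ref{lem-abs-credit} there is $n_0$, independent
  of~$\tau$, such that $\Exp[\bar r_n]\ge\rho-4\eta=v(\zo)-\eps$ for all
  $n\ge n_0$. Thus the strategy is uniform $\eps$-optimal.

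  By~\eqref{eq-bad}, $\sum_s\Exp[N_{2^s}]/2^s<\infty$, so $N_{2^s}/2^s\to0$
  almost surely. As $N_k$ is non-decreasing, also $N_k/k\to0$ almost surely. The
  sequence $f(z_t)$ is eventually constant, and by Lemma~\ref{lem-abs-credit}
  its limit has expectation at least $\rho-\eta$. Now \eqref{eq-final} gives
  $\Exp[\liminf_n\bar r_n]\ge\rho-3\eta\ge v(\zo)-\eps$. Thus the strategy is
  liminf $\eps$-optimal as well.
\end{proof}

\end{document}
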